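\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\x}{\mathbf{x}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\nm}[1]{\lVert #1\rVert}

\begin{document}

\title{On the critical exponents of morphic words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the critical exponent of every morphic word is either infinite or algebraic. When it is finite, it belongs to the field generated by one eigenvalue of the iterated morphism, and so does the asymptotic critical exponent. Algebraicity was known for fixed points of non-erasing morphisms and for automatic words. Here both morphisms defining the word are arbitrary.
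\end{abstract}

\section*{Introduction}

The \textit{critical exponent} of an infinite word is the supremum of the exponents of its repetitions. It equals $2$ for the Thue--Morse word and $(5+\sqrt5)/2$ for the Fibonacci word \cite{MP}, and Krieger and Shallit \cite{KS} showed that it can be any real number greater than $1$. The words used to avoid repetitions are most often \textit{morphic}, that is, images under a morphism $\tau$ of a fixed point of a morphism $\sigma$; see \cite{AS} for background. It is therefore natural to ask which critical exponents they can have.

For fixed points of non-erasing morphisms, Krieger \cite{Krieger,Thesis} proved that a finite critical exponent is algebraic. For automatic words, Schaeffer and Shallit \cite{SS} proved that it is rational. For general morphic words, Bugeaud, Krieger and Shallit \cite{BKS} obtained algebraicity for a different quantity, which measures the repetitions of one fixed word. To our knowledge, it has remained open whether Krieger's theorem holds for all morphic words. The difficulty is that $\tau$ creates equalities between factors that are unrelated in the fixed point, and that may even be produced at different speeds. A long repetition then need not be the image of a shorter one.

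Our starting point is Henry's description of the minimal components of substitution subshifts \cite{Henry}. It separates \textit{tame} from \textit{wild} behavior, and it controls the bounded letters lying between two growing letters by following the evolution of finitely many \textit{1-blocks}, a notion adapted from Devyatov \cite{Devyatov}. A finite critical exponent excludes wild behavior. We apply the block decomposition at every growth rate, letting the slower letters play the part of the bounded ones. After rescaling, these blocks shrink to points between self-similar tiles, and they can be compared by induction on the growth rate.

Our main result is that the critical exponent of any morphic word is infinite or algebraic. We first put the word in a normal form adapted to blocks. We then show that two long tiles can match only at finitely many limiting offsets, all algebraic; this controls the period of a repetition. Next we show that the point where a match stops has an eventually periodic address; this controls the two ends. A last argument discards the repetitions that involve incommensurable growth rates.

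We end with the initial and Diophantine exponents and with some questions that remain open.

\section{Preliminaries}

\subsection{Notations}

\subsubsection*{Words}

Let $\Delta$ be a finite alphabet, $\varepsilon$ the empty word and $F$ the free group on $\Delta$. The length on $\Delta^*$ extends to a homomorphism $F\to\mathbb Z$, still written $|\cdot|$. Thus $|z^{-1}|=-|z|$.

To \textit{place} a word $W$ at $t\in\mathbb Z$ is to index its letters by $t,\dots,t+|W|-1$. By default a word is placed at $0$. Two placed words \textit{agree} on a set of positions if they are both defined and equal there. They are \textit{compatible} if they agree wherever both are defined.

\subsubsection*{Repetitions}

A \textit{repetition} in a finite or infinite word $\x$ is a triple $(i,i',p)$ such that $[i,i')$ is an interval of positions, $1\le p\le i'-i$, and $\x_m=\x_{m+p}$ for $i\le m<i'-p$. Its \textit{period} is $p$ and its \textit{exponent} is $(i'-i)/p$. For an infinite word, the \textit{critical exponent} and the \textit{asymptotic critical exponent} are
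\[
E(\x):=\sup\frac{i'-i}{p},\qquad E^*(\x):=\limsup_{p\to\infty}\frac{i'-i}{p},
\]
taken over its repetitions. The \textit{initial critical exponent} and the \textit{Diophantine exponent} are
\[
\mathrm{ice}(\x):=\limsup_{i=0,\ p\to\infty}\frac{i'}{p},\qquad \mathrm{dio}(\x):=\limsup_{i'\to\infty}\frac{i'}{i+p}.
\]
If $E(\x)$ is finite, every repetition extends to a \textit{maximal} one with the same period. This means that $\x_{i'}\ne\x_{i'-p}$, and that $i=0$ or $\x_{i-1}\neq\x_{i-1+p}$.

\subsubsection*{Morphic words}

A \textit{system} is a triple $(A,\sigma,\tau)$, where $A$ is a finite alphabet and $\sigma:A^*\to A^*$ and $\tau:A^*\to\Delta^*$ are morphisms, possibly erasing. We write
\[
[u]_n:=\tau(\sigma^n(u)),\qquad\text{so that}\qquad [u]_{n+1}=[\sigma(u)]_n .
\]
The \textit{eigenvalues of $\sigma$} are those of its incidence matrix. If $\sigma(a_0)$ begins with the letter $a_0$ and $|[a_0]_n|\to\infty$, the words $[a_0]_n$ converge to the \textit{morphic} word $\tau(\sigma^\omega(a_0))$.

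\subsubsection*{Growth types}

A letter $a$ has \textit{type} $\theta=(\lambda,d)$ if $|[a]_n|\sim c_an^d\lambda^n$ with $c_a>0$, $\lambda\ge1$ and $d\in\mathbb N$. In that case $c_a\in\Q(\lambda)$. Indeed, the series $\sum_n|[a]_n|X^n$ belongs to $\Q(X)$, and its product with $(1-\lambda X)^{d+1}$ tends to $d!\,c_a$ as $X$ increases to $1/\lambda$. The letter is \textit{bounded} if $\theta=(1,0)$ and \textit{exponential} if $\lambda>1$.

The next lemma is a standard consequence of the Perron--Frobenius theorem, applied to a power of the incidence matrix whose irreducible diagonal blocks are primitive or zero.

\begin{lemma}[see \cite{CLR}]\label{growth}
For every system there is $p\ge1$ such that each letter $a$ satisfies either $[a]_{pn}=\varepsilon$ for all large $n$, or $|[a]_{pn}|\sim cn^d\lambda^{pn}$, where $c>0$, $d\in\mathbb N$ and $\lambda\geq1$ is a real eigenvalue of $\sigma$.
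\end{lemma}

Suppose that every letter has a type. Types are ordered lexicographically. The type of a word is the largest type of its letters, and that of $\varepsilon$ is $(1,0)$. Once $\theta=(\lambda,d)$ is fixed, we put $N_n:=n^d\lambda^n$ and, for $u$ of type at most $\theta$,
\[
\nm u:=\lim_{n\to\infty}|[u]_n|/N_n\in\Q(\lambda).
\]
This is the sum of the $c_a$ over the occurrences in $u$ of letters $a$ of type $\theta$. The word $\sigma(a)$ has the same type as $a$, and $\nm{\sigma(u)}=\lambda\nm u$.

Two exponential types $(\lambda,d)$ and $(\lambda',d')$ are \textit{commensurable} if $d=d'$ and $\lambda^p=\lambda'^q$ for some integers $p,q\ge1$. This is an equivalence relation.

\subsection{Fixed points and beyond}

\subsubsection{Known cases}

The two theorems that we extend are the following.

\begin{theorem}[\cite{Krieger}]
Let $\x$ be the fixed point obtained by iterating a non-erasing morphism $\sigma$. If $E(\x)$ is finite, then it belongs to the field generated by the eigenvalues of $\sigma$.
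\end{theorem}

\begin{theorem}[\cite{SS}]\label{automatic}
The critical exponent of an automatic word is rational or infinite, and it is computable.
\end{theorem}

Critical exponents of particular morphic words have also been computed through bispecial factors, when $\tau$ is injective and long factors have synchronization points; see for instance \cite{DOO}. In general there is no such synchronization.

\begin{example}\label{ex}
Let $\mu:0\mapsto01,\ 1\mapsto10$ be the Thue--Morse morphism. Consider
\[
\sigma:\ a\mapsto a\#0\#\bar0,\quad \#\mapsto\#,\quad 0\mapsto01,\quad 1\mapsto10,\quad \bar0\mapsto\bar0\bar1\bar1\bar0,\quad\bar1\mapsto\bar1\bar0\bar0\bar1,
\]
and let $\tau$ erase $a$ and remove the bars. Then
\[
\x=\tau(\sigma^\omega(a))=\prod_{n\ge0}\#\mu^n(0)\#\mu^{2n}(0).
\]
Each distance between consecutive symbols $\#$ occurs at most twice, and factors without $\#$ have exponent at most $2$, so $E(\x)\le4$. The letters $0$ and $\bar0$ have types $(2,0)$ and $(4,0)$, and yet $[0]_{2n}=[\bar0]_n$ for all $n$.
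\end{example}

\subsubsection{Tameness and 1-blocks}

A substitution is \textit{wild} if some growing letter $a$ satisfies $\sigma^p(a)=uav$ where $u$ or $v$ is a non-empty word of bounded letters, and \textit{tame} otherwise. Wildness produces periodic points \cite{MR,Henry}. A \textit{1-block} is a factor $aub$ with $a,b$ growing and $u$ bounded. In the notation of \cite[Section 3.1]{Henry}, after $n$ steps its bounded part becomes
\[
RB(\sigma^n(a))\ \sigma^n(u)\ LB(\sigma^n(b)),
\]
where $LB$ and $RB$ denote the longest bounded prefix and suffix. Henry expands the two outer terms along the maps that send a letter to the first and last growing letters of its image. In Section~\ref{snormal} we do this for each type, and we turn the outer terms into new letters.

\subsection{Results}

\begin{theorem}\label{main}
Let $\x=\tau(\sigma^\omega(a_0))$ be a morphic word, where $\sigma:A^*\to A^*$ and $\tau$ are arbitrary morphisms. If $E(\x)$ is finite, then there is a real eigenvalue $\lambda$ of $\sigma$ such that $E(\x)$ and $E^*(\x)$ belong to $\Q(\lambda)$. In particular, they are algebraic of degree at most $|A|$.
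\end{theorem}

The same method gives the following.

\begin{corollary}\label{dio}
Under the same hypotheses, $\mathrm{ice}(\x)$ and $\mathrm{dio}(\x)$ are algebraic of degree at most $|A|$.
\end{corollary}

In Section~\ref{snormal} we build the normal form.

In Section~\ref{soffsets} we study offsets. Bounding the number of occurrences by power-freeness is in the spirit of Durand's return words \cite{Durand98}, and the conclusion on commensurability is related to Cobham's theorem for substitutions \cite{Durand11}. We combine two known devices: the translation of word equations into polynomial equations \cite{Guba}, and the use of a minimal closed set visited with positive density, from work on the dynamical Mordell--Lang problem \cite{BGT,Petsche}.

In Section~\ref{sends} we study the ends of a match. We use overlaps of tiles, as in Solomyak's overlap algorithm \cite{Solomyak}, together with the evolution of the blocks between tiles.

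In Section~\ref{sproof} we prove Theorem~\ref{main} and Corollary~\ref{dio}.

\section{Normal presentations}\label{snormal}

\subsection{Splitting letters}

\begin{definition}
A system is \textit{normal} if it has the following properties.

(N1) There is an integer $K$ such that every repetition in every word $[a]_n$, for $a\in A$ and $n\ge0$, has exponent less than $K$.

(N2) Every letter is bounded or exponential.

(N3) If $a$ is exponential, the first and last letters of $\sigma(a)$ have the same type as $a$.

A \textit{presentation} of an infinite word $\x$ is a system together with a word $w\in A^*$ such that all the $[a]_n$ are factors of $\x$, all the $[w]_n$ are prefixes of $\x$, and $|[w]_n|\to\infty$.
\end{definition}

\begin{proposition}\label{normal}
Under the hypotheses of Theorem~\ref{main}, $\x$ has a normal presentation in which, for every type $(\lambda,d)$ of a letter, $\lambda$ is a power of a real eigenvalue of the original morphism $\sigma$.
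\end{proposition}

\begin{proof}
Take $w=a_0$ and keep only the letters that occur in some $\sigma^n(a_0)$. This is a presentation, and every presentation of $\x$ satisfies (N1). We may replace $\sigma$ by a power and $\tau$ by $\tau\sigma^s$. We may also erase, from $A$, from $w$ and from the images under $\sigma$, the letters $a$ such that $[a]_n=\varepsilon$ for all $n$; this does not change the words $[u]_n$. By Lemma~\ref{growth} we can thus assume that every letter has a type, of the required form.

We first note that the system is tame. The tuple of the words $[b]_n$, for $b$ bounded, takes finitely many values and determines the next tuple, so it is eventually periodic. If $\sigma^p(a)=uav$ with $u$ non-empty and bounded, then $[a]_{pn}$ begins with $[u]_{p(n-1)}\cdots[u]_p[u]_0$, which contradicts (N1). The same holds on the right.

Let $\theta=(\lambda,d)$ be the least type of a letter that is not bounded, and suppose that $\lambda=1$. Choose $a$ of type $\theta$ with $c_a$ minimal. Since $\nm{\sigma(a)}=c_a$, the word $\sigma(a)$ contains exactly one letter of type $\theta$, and this letter has the same constant. Iterating, we find a letter $b$ of type $\theta$ with $\sigma^p(b)=ubv$ and $uv$ bounded. As $b$ is not bounded, $uv\neq\varepsilon$, which contradicts tameness. This proves (N2).

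We obtain (N3) for one type at a time, from the largest down. Let $T$ be the set of letters of the current type $\theta$. For $a\in T$, write $\sigma(a)=l_am_ar_a$, where $l_a$ and $r_a$ have smaller type, and $m_a$ begins with $f(a)\in T$ and ends with $g(a)\in T$. After passing to a power of $\sigma$, we have $f^2=f$ and $g^2=g$. Let $\iota$ be the morphism that replaces each $a\in T$ by three new letters $a^La^Ca^R$ and fixes the other letters. Define
\[
\sigma'(a^L):=l_a\,f(a)^L,\qquad \sigma'(a^R):=g(a)^R\,r_a,
\]
and let $\sigma'(a^C)$ be $\iota(m_a)$ without its first and last letters. Put $\tau'(a^C):=\tau(a)$ and $\tau'(a^L)=\tau'(a^R):=\varepsilon$. On the other letters put $\sigma':=\iota\sigma$ and $\tau':=\tau$. Then $\sigma'\iota=\iota\sigma$ and $\tau'\iota=\tau$, so the new system with the word $\iota(w)$ is a presentation of $\x$.

In this system, for $n\ge2$,
\[
[a^L]_n=[l_a]_{n-1}\,[l_{f(a)}]_{n-2}\cdots[l_{f(a)}]_0 .
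\]
By tameness, $l_{f(a)}$ is empty or has exponential type. Hence either $[a^L]_n$ is always empty, and we erase $a^L$, or $a^L$ has the type of $l_al_{f(a)}$, which is smaller than $\theta$. The same holds for $a^R$. So the letters of type $\theta$ are now the $a^C$, and $\sigma'(a^C)$ begins with $f(a)^C$ and ends with $g(a)^C$. The splitting creates no new type and preserves (N3) for the larger types, so the process ends.
\end{proof}

\begin{example}
The system of Example~\ref{ex} is already normal. A letter with image $\sigma(b)=0bbb$ would be split into $b^L\mapsto0b^L$ and $b^C\mapsto b^Cb^Lb^Cb^Lb^C$, and $b^R$ would be erased.
\end{example}

\subsection{Tiles}

Until the end of Section~\ref{sends} we work in a normal system.

\begin{definition}
Let $u$ be a word of exponential type $\theta=(\lambda,d)$. A \textit{tile of $u$ of depth $s$} is an occurrence of a letter $a$ of type $\theta$ in $\sigma^s(u)$. If $\pi$ is the prefix of $\sigma^s(u)$ before it, the \textit{interval} of the tile is $\lambda^{-s}\big[\nm\pi,\nm{\pi a}\big]$. For $n\ge s$ we identify the tile with the factor $[a]_{n-s}$ of $[u]_n$ at position $|[\pi]_{n-s}|$.
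\end{definition}

The intervals of depth $s$ subdivide $[0,\nm u]$, and their endpoints lie in $\Q(\lambda)$. For fixed $s$, the positions occupied by a tile in $[u]_n$, divided by $N_n$, converge to its interval, and only $o(N_n)$ positions lie outside the tiles.

\begin{example}
In Example~\ref{ex} the letter $a$ has type $(4,0)$ and $\nm a=1/3$. Its tiles of depth $1$ are $a$ and $\bar0$, with intervals $[0,1/12]$ and $[1/12,1/3]$. The block $\#0\#$ shrinks to the point $1/12$.
\end{example}

\section{Offsets}\label{soffsets}

Fix two exponential types $\theta=(\lambda,d)$ and $\theta'=(\lambda',d')$. We write $N_n$ and $\nm\cdot$ for the first, and $N'_n$ and $\nm\cdot'$ for the second.

\begin{definition}
For $\delta>0$, a \textit{$\delta$-occurrence} is a tuple $(a,j,b,k,z)$, where $a$ and $b$ are letters of types $\theta$ and $\theta'$ and $z\in\Delta^*$, such that $z[a]_j$ is a prefix of $[b]_k$ and $|[a]_j|\ge\delta|[b]_k|>0$.
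\end{definition}

There are finitely many $\delta$-occurrences with a given $j$, or with a given $k$. The goal of this section is the following.

\begin{proposition}\label{offsets}
Suppose that there are infinitely many $\delta$-occurrences. Then $\theta$ and $\theta'$ are commensurable. Moreover, as $j\to\infty$, the ratios $|z|/N'_k$ have finitely many limit points, all in $\Q(\lambda,\lambda')$.
\end{proposition}

It suffices to prove this for small $\delta$.

\subsection{Descending an occurrence}

\begin{lemma}\label{descend}
For $\delta$ small enough there is a constant $C$ with the following property. For every $\delta$-occurrence $(a,j,b,k,z)$ with $j$ large, there are integers $1\le s,s'\le C$, a $\delta$-occurrence $(a',j-s,b',k-s',z')$, a prefix $\pi u$ of $\sigma^s(a)$ and a prefix $\pi'v$ of $\sigma^{s'}(b)$ such that $u$ begins with $a'$, $v$ begins with $b'$, and
\[
z\,[\pi]_{j-s}=[\pi']_{k-s'}\,z',\qquad z'\,[u]_{j-s}=[v]_{k-s'}\,z' .
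\]
\end{lemma}

\begin{proof}
Choose $M\geq1$ such that $|[e]_n|\le M|[e']_{n'}|$ whenever the letters $e,e'$ have the same type, $|n-n'|\le1$ and $n$ is large. Put $\delta_0:=1/(4M^2)$, let $\delta\le\delta_0$, and fix $s$ such that
\[
\lambda^s/(8M^2)-3>|A|^2(K/\delta_0+1).
\]
Let $\ell$ be the largest length $|[e]_{j-s}|$ with $e$ of type $\theta$. For large $j$ we have $|[a]_j|\ge\lambda^s\ell/(2M)\geq 4M\ell$.

Let $s'$ be the largest integer such that $|[e]_n|\ge4\ell$ for all $e$ of type $\theta'$ and all $k-s'\le n\le k$. Then $s'\ge1$, and the tiles of $b$ of depth $s'$ have lengths between $4\ell$ and $4M\ell$. Since $|[b]_k|=O(\ell)$ and $\lambda'>1$, the integer $s'$ is bounded. Hence, for large $j$, fewer than $\ell$ positions of $[a]_j$ lie outside its tiles of depth $s$, and the same holds for $[b]_k$ and depth $s'$.

It follows that the occurrence of $[a]_j$ contains at least
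\[
\frac{|[a]_j|-9M\ell}{4M\ell}\ge\frac{\lambda^s}{8M^2}-3
\]
whole tiles of $b$ of depth $s'$. Each of them has length at least $4\ell$, so it contains a whole tile of $a$ of depth $s$. This gives a $\delta_0$-occurrence $(a',j-s,b',k-s',z')$.

By (N1), two occurrences of a word $U$ in $[b']_{k-s'}$ are more than $|U|/K$ apart. So there are at most $|A|^2(K/\delta_0+1)$ such tuples, and two distinct tiles of $b$ give the same one. Let $\pi'$ and $\pi'v$ be the prefixes of $\sigma^{s'}(b)$ before these two tiles, and let $\pi$ and $\pi u$ be the prefixes of $\sigma^s(a)$ before the corresponding tiles of $a$. Comparing prefixes of $[b]_k$, we get $z[\pi]_{j-s}=[\pi']_{k-s'}z'$ and $z[\pi u]_{j-s}=[\pi'v]_{k-s'}z'$. The two equalities follow.
\end{proof}

\subsection{Chains of conjugacies}

Lemma~\ref{descend} produces a finite set $\mathcal P$ of pairs $(u,v)$ and a finite set $\mathcal S$ of \textit{steps} $(s,s',\pi,\pi')$. The words $u$ and $v$ have types $\theta$ and $\theta'$. The words $\pi$ and $\pi'$ have types at most $\theta$ and $\theta'$.

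\begin{definition}
A \textit{link} is a tuple $(j,k,z,u,v)$ with $j,k\ge0$, $z\in F$, $(u,v)\in\mathcal P$ and $z[u]_j=[v]_kz$. Its \textit{key} is $(j,u,v)$. A \textit{chain} is a sequence of links $(j_i,k_i,z_i,u_i,v_i)$, together with steps $(s_i,s_i',\pi_i,\pi_i')\in\mathcal S$, such that
\begin{equation}\label{step}
j_{i+1}=j_i+s_i,\qquad k_{i+1}=k_i+s_i',\qquad z_{i+1}=[\pi_i']_{k_i}\,z_i\,[\pi_i]_{j_i}^{-1}.
\end{equation}
\end{definition}

Iterating Lemma~\ref{descend} and reversing the order gives a chain. Several consecutive steps compose into a relation of the form \eqref{step}, with words that depend only on these steps and that still have types at most $\theta$ and $\theta'$.

\begin{definition}
A set of keys is \textit{controlled} if it is a finite union of progressions $\{(j+pn,u,v)\mid n\ge0\}$, each of which comes from links $(j+pn,k+qn,z_n,u,v)$ such that $p,q\ge1$ and $|z_n|/N'_{k+qn}$ converges to an element of $\Q(\lambda,\lambda')$.
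\end{definition}

\begin{remark}\label{comm}
Links $(j+pn,k+qn,z_n,u,v)$ satisfy $|[u]_{j+pn}|=|[v]_{k+qn}|$. If this holds for all $n$, then $\lambda^p=\lambda'^q$, $d=d'$, and $N_{j+pn}/N'_{k+qn}\to\nm v'/\nm u$.
\end{remark}

\begin{lemma}\label{chains}
There are a controlled set $R$ and an integer $D$ such that every chain with $D$ links has a link whose key is in $R$.
\end{lemma}

\begin{proof}
Let $R$ be a controlled set, possibly empty, that is avoided by arbitrarily long chains. We construct a controlled set, disjoint from $R$, that has at least $n/C-O(1)$ keys with $j\le n$. There are only $|\mathcal P|(n+1)$ keys with $j\le n$. So, starting from $R=\emptyset$, we can enlarge $R$ in this way at most $C|\mathcal P|$ times, and the lemma follows.

Choose $P\geq1$ and $j^*$ such that, for $j\ge j^*$, membership of $(j,u,v)$ in $R$ depends only on $(u,v)$ and on $j$ modulo $P$. Call a chain \textit{free} if it avoids $R$ and all its links have $j\ge j^*$. There are arbitrarily long free chains.

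The \textit{point} of a link is $(\tau\sigma^j,\tau\sigma^k,z)$, viewed in $G:=F^A\times F^A\times F$. Embed $F$ in $\mathrm{SL}_2(\mathbb Z)$ and give $G$ the induced Zariski topology. By Hilbert's basis theorem, every non-empty family of closed sets has a minimal element. Products and inverses are polynomial in the matrix entries. Hence the equation $z\varphi(u)=\psi(v)z$ defines a closed set of points $(\varphi,\psi,z)$, and a step acts on points by the continuous map
\[
(\varphi,\psi,z)\mapsto\big(\varphi\sigma^s,\ \psi\sigma^{s'},\ \psi(\pi')\,z\,\varphi(\pi)^{-1}\big).
\]

Call a closed set $Y$ \textit{frequent} if there are $\gamma>0$ and arbitrarily long free chains in which a proportion at least $\gamma$ of the links have their point in $Y$. The set $G$ is frequent. Let $Y$ be a minimal frequent set, and take such a chain with $n$ links. At least $\gamma n/P$ of them have their point in $Y$ and share the same value of $j$ modulo $P$. These links cut the chain into segments, of which at least $\gamma n/(2P)-1$ have at most $2P/\gamma$ steps.

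The \textit{shape} of a segment is the list of its steps and of its pairs $(u,v)$. Short segments have finitely many shapes. So one shape occurs, among these segments, a number of times proportional to $n$ in arbitrarily long free chains. Let $f:G\to G$ be the composition of its steps. Let $V$ be the closed set of points that satisfy, together with their successive images under these steps, the equations given by its pairs. The first point of each segment of this shape lies in $Y\cap V\cap f^{-1}(Y)$, so this closed set is frequent. By minimality,
\[
Y\subset V\qquad\text{and}\qquad f(Y)\subset Y.
\]

We can therefore start from one such segment and repeat its shape forever, obtaining an infinite chain. Each repetition of the shape adds the same amounts $p$ to $j$ and $q$ to $k$, and $P$ divides $p$. The keys of this chain thus form finitely many progressions, all disjoint from $R$. Since consecutive values of $j$ differ by at most $C$, there are at least $n/C-O(1)$ keys with $j\le n$.

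It remains to see that each progression is controlled. Its links satisfy $z_{n+1}=[\pi']_{k+qn}z_n[\pi]_{j+pn}^{-1}$ for fixed words $\pi,\pi'$. Summing lengths and using Remark~\ref{comm}, we obtain
\[
\frac{|z_n|}{N'_{k+qn}}\longrightarrow\frac{1}{\lambda^p-1}\left(\nm{\pi'}'-\frac{\nm v'}{\nm u}\nm\pi\right)\in\Q(\lambda,\lambda').\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{offsets}}

\begin{proof}
Take a $\delta$-occurrence $(a,j,b,k,z)$ with $j$ large and apply Lemma~\ref{descend} $D$ times. By Lemma~\ref{chains}, one of the resulting occurrences gives a link $(\hat\jmath,\hat k,\hat z,u,v)$ with key in $R$. In particular $R\ne\emptyset$, so the types are commensurable by Remark~\ref{comm}.

Let $(\hat\jmath,\tilde k,\tilde z,u,v)$ be the link with the same key in a progression of $R$. The length $|[v]_k|$ is strictly increasing for large $k$, so $\tilde k=\hat k$. Thus $\tilde z^{-1}\hat z$ commutes with $[u]_{\hat\jmath}$, and it is a power of the primitive root of this word. As $u$ is a factor of an iterated image of a letter, (N1) applies to $[u]_{\hat\jmath}$, and so
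\[
|\hat z|-|\tilde z|\in\frac{|[v]_{\hat k}|}{K!}\,\mathbb Z .
\]
The ratio $|\hat z|/N'_{\hat k}$ is bounded because $\hat z$ comes from an occurrence. Since $R$ is controlled, this ratio has finitely many limit points, all in $\Q(\lambda,\lambda')$.

Finally, $|z|=|\hat z|+|[\pi']_{\hat k}|-|[\pi]_{\hat\jmath}|$, where $\pi$, $\pi'$ and $k-\hat k$ range over finite sets. On each progression $N_{\hat\jmath}/N'_{\hat k}$ tends to $\nm v'/\nm u$. Dividing by $N'_k$ gives the result.
\end{proof}

We will mostly use the case of a single type $\theta=(\lambda,d)$.

\begin{corollary}\label{Omega}
For every $\delta>0$ there is a finite set $\Omega_\delta\subset\Q(\lambda)$ with the following property. Let $a,b$ be letters of type $\theta$. Suppose that, for infinitely many $n$, the word $[a]_n$ and the word $[b]_n$ placed at $t_n$ agree on an interval of length at least $\delta N_n$. If $t_n/N_n\to\omega$, then $\omega\in\Omega_\delta$.
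\end{corollary}

\begin{proof}
Choose $s$ such that all tiles of depth $s$ have intervals shorter than $\delta/3$. For large $n$, the interval of agreement contains a tile of $a$ of depth $s$. We may assume that it is always the same tile, preceded by $\pi$ in $\sigma^s(a)$. It occurs in $[b]_n$ at position $|[\pi]_{n-s}|-t_n$, and this is a $\delta'$-occurrence for some $\delta'$ depending only on $s$. So $\lambda^{-s}\nm\pi-\omega$ is one of the limit points of Proposition~\ref{offsets}.
\end{proof}

\section{Ends of agreements}\label{sends}

In this section $\theta=(\lambda,d)$ is an exponential type.

\subsection{Cells and overlaps}

\begin{definition}
An \textit{alignment} is a triple $(u,v,\omega)$, where $u,v$ are words of type $\theta$ and $-\nm v<\omega<\nm u$. In an alignment, the intervals of the tiles of $v$ are translated by $\omega$. An \textit{overlap} is an alignment in which $u$ and $v$ are letters.

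A \textit{cell of depth $s$} consists of a tile of $u$ and a tile of $v$, both of depth $s$, whose intervals meet in an interval of positive length, called its \textit{support}. If these tiles are the letters $a$ and $b$, preceded by $\pi$ in $\sigma^s(u)$ and by $\pi'$ in $\sigma^s(v)$, the \textit{overlap of the cell} is
\[
\big(a,\ b,\ \lambda^s\omega+\nm{\pi'}-\nm\pi\big).
\]
When $[v]_n$ is placed at $t$, the \textit{offset} of the cell is $t+|[\pi']_{n-s}|-|[\pi]_{n-s}|$. The \textit{children} of an overlap are the overlaps of its cells of depth $1$.
\end{definition}

The cells of a given depth are ordered from left to right. The subdivision of a cell into deeper cells depends only on its overlap. If $t/N_n\to\omega$, then the offset of a fixed cell of depth $s$, divided by $N_{n-s}$, tends to the third coordinate of its overlap.

\begin{definition}
Let $\alpha<\beta$. An \textit{agreement} of $(u,v,\omega)$ on $[\alpha,\beta]$ is an infinite set $I\subset\mathbb N$ with integers $t_n,\alpha_n,\beta_n$ for $n\in I$, such that $(t_n,\alpha_n,\beta_n)/N_n\to(\omega,\alpha,\beta)$, and such that the word $[u]_n$ and the word $[v]_n$ placed at $t_n$ agree on $[\alpha_n,\beta_n)$.
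\end{definition}

\begin{lemma}\label{finite}
If an alignment has an agreement on $[\alpha,\beta]$, then its cells of all depths whose support meets $[\alpha,\beta]$ have finitely many distinct overlaps.
\end{lemma}

\begin{proof}
Let $c^-$ and $c^+$ be the least and the largest $c_a$ for $a$ of type $\theta$. It suffices to consider depths $s$ with $\lambda^s(\beta-\alpha)\ge3c^+$. Multiply all intervals by $\lambda^s$. Within distance $3c^+$ of the support of the given cell, there is a tile of $u$ of depth $s$ that lies in the interior of $\lambda^s[\alpha,\beta]$. It meets some tile of $v$ of depth $s$ along a length at least $c^-/2$. By Corollary~\ref{Omega}, the overlap of these two tiles has its third coordinate in $\Omega_{c^-/3}$. The third coordinate for the given cell differs from it by a sum of boundedly many terms $\pm c_a$.
\end{proof}

Let $Q$ be a finite set of overlaps that is closed under taking children. Choose $\delta>0$ such that the cell of depth $0$ of each of them has support of length at least $3\delta$. Then choose $0<\eta<\delta$ such that $\Omega_\delta\cap[\omega-\eta,\omega+\eta]\subset\{\omega\}$ for all $(a,b,\omega)\in Q$. We say that an integer $t$ \textit{realizes} $(a,b,\omega)\in Q$ \textit{at level $n$} if $|t/N_n-\omega|<\eta$ and $[a]_n$ is compatible with $[b]_n$ placed at $t$.

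\begin{lemma}\label{realize}
There is $n_0$ such that, if $t$ realizes $q=(a,b,\omega)\in Q$ at a level $n\ge n_0$, then the following holds.

(i) The two placed words have a common position, and no other integer realizes $q$ at level $n$.

(ii) For $s\le n-n_0$, the offset of each cell of $q$ of depth $s$ realizes its overlap at level $n-s$.
\end{lemma}

\begin{proof}
For large $n$ the two words agree on an interval of length at least $\delta N_n$. By Corollary~\ref{Omega} and the choice of $\eta$, we have $t/N_n\to\omega$ along every sequence of realizations of $q$ with $n\to\infty$.

Two distinct realizations $t,t'$ at level $n$ give a factor of $[a]_n$ of length at least $\delta N_n-o(N_n)$ with period $|t-t'|=o(N_n)$. For large $n$ this contradicts (N1), which proves (i).

The two tiles of a cell of depth $1$ are compatible, and its offset divided by $N_{n-1}$ tends to the third coordinate of its overlap. This proves (ii) for $s=1$ and all $n$ larger than some $n_0$. The general case follows by induction on $s$.
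\end{proof}

\subsection{Coherence}

Lemma~\ref{realize} lets us test a match at the fixed level $n_0$. If $U$ is compatible with $V$ placed at $t$, and they have a common position, let $\zeta(U,V,t)\in F$ be the prefix of $U$ of length $t$ when $t\ge0$, and the inverse of the prefix of $V$ of length $-t$ otherwise. For $q=(a,b,\omega)\in Q$, put
\[
z_q:=\zeta([a]_{n_0},[b]_{n_0},t)
\]
if some $t$ realizes $q$ at level $n_0$, and $z_q:=1$ otherwise.

\begin{definition}
Consider an alignment whose cells all have their overlap in $Q$, and let $n\ge n_0$. For a cell $C$ of depth $n-n_0$, with overlap $q$ and prefixes $\pi,\pi'$, put
\[
\Phi_n(C):=[\pi]_{n_0}\,z_q\,[\pi']_{n_0}^{-1}\in F .
\]
The alignment is \textit{coherent at level $n$} if $\Phi_n$ is constant.
\end{definition}

Let $C$ and $C'$ be cells of depth $n-n_0$, in this order, with overlaps $q$ and $q'$. Let $g$ be the factor of $[u]_n$ from the start of the tile of $C$ to the start of the tile of $C'$, and let $g'$ be the corresponding factor of $[v]_n$. Each $z_q$ is a word or the inverse of a word, so we can write $z_q=x^{-1}x'$ and $z_{q'}=yy'^{-1}$, where $x,x',y,y'\in\Delta^*$ depend only on $q$ and $q'$. Then
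\begin{equation}\label{junction}
\Phi_n(C)=\Phi_n(C')\iff z_qg'=gz_{q'}\iff xgy=x'g'y'.
\end{equation}

\begin{lemma}\label{coherent}
Let $(u,v,\omega)$ be an alignment whose cells all have their overlap in $Q$. Let $n\ge n_0$ and place $[v]_n$ at $t$.

(i) Suppose that $[u]_n$ and $[v]_n$ are compatible, and that the offset of each cell of depth $0$ realizes its overlap at level $n$. Then $\Phi_n$ is constant, equal to $\zeta([u]_n,[v]_n,t)$.

(ii) With the notation above, suppose that $\Phi_n(C)=\Phi_n(C')$ and that the offset of $C$ realizes $q$ at level $n_0$. Then $[u]_n$ and $[v]_n$ agree at all positions covered by both $g$ and $g'$.
\end{lemma}

\begin{proof}
(i) The two placed words merge into one word. Let $W(i,i')\in F$ be its factor on $[i,i')$ if $i\le i'$, and $W(i',i)^{-1}$ otherwise. Let the tiles of a cell $C$ of depth $n-n_0$ start at $i$ and $i'$. By Lemma~\ref{realize}, $z_q=W(i,i')$. Hence $\Phi_n(C)=W(0,i)W(i,i')W(i',t)=W(0,t)$.

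(ii) In the word $xgy=x'g'y'$, the start of $g'$ is shifted from that of $g$ by $|x'|-|x|=|z_q|$. This is the offset of $C$, so $g$ and $g'$ have the same relative position there as in the placed words.
\end{proof}

\subsection{Evolution of blocks}

An \textit{equation} is a condition on $n$ of the form $x[u]_ny=x'[v]_ny'$, with fixed $u,v\in A^*$ and $x,x',y,y'\in\Delta^*$. Its type is that of $uv$. The next lemma is where the blocks between tiles are compared.

\begin{lemma}\label{periodic}
Suppose that every equation of type smaller than $\theta$ has an eventually periodic set of solutions. Then, for every alignment whose cells all have their overlap in $Q$, the set of levels at which it is coherent is eventually periodic.
\end{lemma}

\begin{proof}
Let $\xi$ be the common endpoint of two consecutive cells of some depth in such an alignment $(u,v,\omega)$. At every larger depth $s$ there are two cells adjacent to $\xi$, with overlaps $q_s$ and $q'_s$. Say that $\xi$ is \textit{valid at level} $n=n_0+s$ if $\Phi_n$ takes the same value on these two cells. We claim that this condition is eventually periodic in $n$.

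The overlap $q_{s+1}$ is the last child of $q_s$, and $q'_{s+1}$ is the first child of $q'_s$, so $(q_s,q'_s)$ is eventually periodic. Consider the word $g$ in \eqref{junction}. If $\xi$ is never an endpoint of a tile of $u$, then $g=\varepsilon$. Otherwise, at some depth $s_0$, the point $\xi$ separates two tiles of $u$, and the block $w$ between them in $\sigma^{s_0}(u)$ has type smaller than $\theta$. By (N3), the block at depth $s\ge s_0$ is exactly $\sigma^{s-s_0}(w)$. Thus
\[
g=[a_s]_{n_0}[w]_{n-s_0},
\]
where $a_s$ is the first coordinate of $q_s$. The same description holds for $g'$, and we can use the same $s_0$ for both. On each residue class modulo a suitable integer, and for large $n$, condition \eqref{junction} is therefore a fixed equation in $n-s_0$ of type smaller than $\theta$. This proves the claim.

An overlap of $Q$ is coherent at level $n+1$ if and only if its children are coherent at level $n$ and the points separating its cells of depth $1$ are valid at level $n+1$. So the set of coherent overlaps at level $n+1$ is a function of this set at level $n$ and of finitely many eventually periodic conditions. As $Q$ is finite, it is eventually periodic.

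Finally, an alignment is coherent at level $n$ if and only if the overlaps of its cells of depth $0$ are coherent at level $n$ and the points separating these cells are valid at level $n$.
\end{proof}

\begin{lemma}\label{equations}
In a normal system, every equation has an eventually periodic set of solutions. In particular, the hypothesis of Lemma~\ref{periodic} always holds.
\end{lemma}

\begin{proof}
We use induction on the type $\theta$ of the equation $x[u]_ny=x'[v]_ny'$. If $\theta=(1,0)$, both sides are eventually periodic sequences of words. Suppose that $\theta$ is exponential. We may assume that the set $I$ of solutions is infinite.

Then $\nm u=\nm v>0$, and $(u,v,0)$ has an agreement on $[0,\nm u]$ with $t_n=|x'|-|x|$. Let $Q$ be the set of overlaps of all its cells. It is closed under taking children, and it is finite by Lemma~\ref{finite}. Let $C_1$ and $C_2$ be the first and last cells of depth $n-n_0$. For large $n$, we claim that $n\in I$ if and only if
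\begin{equation}\label{three}
\Phi_n\text{ is constant},\qquad x\,\Phi_n(C_1)=x',\qquad [u]_ny=\Phi_n(C_2)\,[v]_ny' .
\end{equation}
These conditions clearly imply $n\in I$. Conversely, for large $n\in I$ the offsets of the cells of depth $0$ realize their overlaps. So $\Phi_n=x^{-1}x'$ by Lemma~\ref{coherent}~(i), and \eqref{three} follows.

The first condition is eventually periodic by Lemma~\ref{periodic}. Let $u_1$ and $u_2$ be the parts of $u$ before its first and after its last letter of type $\theta$, and define $v_1,v_2$ likewise. Let $q_1$ and $q_2=(a,b,\omega)$ be the overlaps of $C_1$ and $C_2$. They are obtained by repeatedly taking the first or last child, so they are eventually periodic in $n$. By (N3), the other two conditions read
\[
x[u_1]_nz_{q_1}=x'[v_1]_n,\qquad [a]_{n_0}[u_2]_ny=z_{q_2}[b]_{n_0}[v_2]_ny'.
\]
If $z_{q_1}$ or $z_{q_2}$ is the inverse of a word, we move it to the other side. On each residue class we obtain fixed equations of smaller type, and the induction hypothesis applies.
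\end{proof}

\subsection{The position of a mismatch}

\begin{proposition}\label{ends}
Let $(a,b,\omega)$ be an overlap with an agreement on $[\alpha,\beta]$. If the two placed words have different letters at position $\beta_n$ for all $n\in I$, then $\beta\in\Q(\lambda)$. If they have different letters at position $\alpha_n-1$ for all $n\in I$, then $\alpha\in\Q(\lambda)$.
\end{proposition}

\begin{proof}
Reversing all words preserves normality, so it suffices to treat $\beta$. By Corollary~\ref{Omega}, $\omega\in\Q(\lambda)$. We are thus done if $\beta$ is an endpoint of a tile of $a$ or of $b$. Otherwise, for every $s$, the point $\beta$ is interior to the support of a cell $C_s$ of depth $s$. For $s$ at least some $s_0$, this support lies to the right of $\alpha$.

Let $Q$ be the set of overlaps of the cells whose support is contained in the open interval $(\alpha,\beta)$. It is closed under taking children, and it is finite by Lemma~\ref{finite}. Call an overlap \textit{sound at level $n$} if it belongs to $Q$ and is coherent at level $n$. By Lemmas~\ref{periodic} and~\ref{equations}, soundness is eventually periodic in the level, with a period $P$ common to all overlaps. We may assume that $I$ lies in one residue class modulo $P$.

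Fix $s\ge s_0$. We claim that, for all large $n\in I$, the cell $C_{s+1}$ is the first cell of depth $s+1$ inside $C_s$ whose overlap is not sound at level $n-s-1$.

A cell before $C_{s+1}$ inside $C_s$ has its support in $(\alpha,\beta)$. For large $n\in I$ its offset realizes its overlap, which is then sound by Lemma~\ref{coherent}~(i).

Now choose two deeper cells $D$ and $D'$ inside $C_{s+1}$, such that both tiles of $D$ lie in $(\alpha,\beta)$ and both tiles of $D'$ lie to the right of $\beta$. For large $n\in I$, take cells $C$ inside $D$ and $C'$ inside $D'$, both of depth $n-n_0$. The offset of $D$ realizes its overlap, and so does that of $C$ by Lemma~\ref{realize}. Both tiles of $C$ start before $\beta_n$, and both tiles of $C'$ start after $\beta_n$. If the overlap of $C_{s+1}$ were sound at level $n-s-1$, then Lemma~\ref{coherent}~(ii), applied to this overlap, would show that the words agree at $\beta_n$. This is false, and the claim is proved.

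By the claim, the rank of $C_{s+1}$ among the cells of depth $s+1$ inside $C_s$ depends only on the overlap of $C_s$ and on $s$ modulo $P$. Hence so does the overlap of $C_{s+1}$. By Lemma~\ref{finite}, the $C_s$ have finitely many overlaps. So there are $s_0\leq s<s'$, congruent modulo $P$, such that $C_s$ and $C_{s'}$ have the same overlap, and the nested sequences of cells that follow them are similar. These sequences shrink to $\beta$, so $\beta$ has the same relative position in $C_s$ and in $C_{s'}$. If $\pi_s$ is the prefix of $\sigma^s(a)$ before the tile of $C_s$, this means that
\[
\lambda^s\beta-\nm{\pi_s}=\lambda^{s'}\beta-\nm{\pi_{s'}} .
\]
Therefore $\beta\in\Q(\lambda)$.
\end{proof}

\section{Critical exponents}\label{sproof}

\subsection{Repetitions at a single scale}

\begin{proposition}\label{scale}
Let $a_1,\dots,a_r$ be letters of the same exponential type $(\lambda,d)$ in a normal system, and let $\x$ be an infinite word. Suppose that, for infinitely many $n$, the words $[a_1]_n,\dots,[a_r]_n$ occur in $\x$ one after the other, separated by $o(N_n)$ letters, the first one at position $e_n$. Let $(i_n,i'_n,p_n)$ be maximal repetitions of $\x$ such that
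\[
\frac{(i_n-e_n,\ i'_n-e_n,\ p_n)}{N_n}\longrightarrow(\alpha,\beta,\rho),\qquad 0\le\alpha<\alpha+\rho<\beta\le\nm{a_1\cdots a_r}.
\]
Then $\alpha,\beta,\rho\in\Q(\lambda)$.
\end{proposition}

\begin{proof}
After translation by $-e_n$ and division by $N_n$, the $r$ occurrences converge to intervals $H_1,\dots,H_r$. They subdivide $[0,\nm{a_1\cdots a_r}]$ and have endpoints in $\Q(\lambda)$. Let $h_m$ be the left endpoint of $H_m$.

Some subinterval of $[\alpha,\beta-\rho]$ of positive length lies in one $H_m$ and has its translate by $\rho$ in one $H_{m'}$. Translating the occurrence of $[a_{m'}]_n$ by $-p_n$ gives an agreement of the overlap $(a_m,a_{m'},h_{m'}-h_m-\rho)$. By Corollary~\ref{Omega}, $\rho\in\Q(\lambda)$.

If $\beta-\rho$ or $\beta$ is an endpoint of some $H_m$, then $\beta\in\Q(\lambda)$. Otherwise these points are interior to some $H_m$ and $H_{m'}$. The same translation gives an agreement that ends at $\beta-\rho-h_m$, where it is stopped by the mismatch $\x_{i'_n-p_n}\ne\x_{i'_n}$. Proposition~\ref{ends} gives $\beta\in\Q(\lambda)$.

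The argument for $\alpha$ is symmetric. Note that $i_n>0$ for large $n$ when $\alpha$ is interior to some $H_m$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\begin{proof}
Repetitions of bounded period have finitely many exponents, so $E(\x)$ is rational or equal to $E^*(\x)$. It therefore suffices to treat $E^*(\x)$, and we may assume that $E^*(\x)>1$.

Take the normal presentation of Proposition~\ref{normal}, and a sequence of maximal repetitions $(i,i',p)$ with $p\to\infty$ whose exponents tend to $E^*(\x)$. Let $W$ be the factor of $\x$ on $[i,i')$ and put $L:=|W|$. We pass freely to subsequences.

\medskip
\textit{Decomposition of $W$.} The occurrence of $W$ lies in a prefix $[w]_J$ of $\x$. As long as it lies in the factor $[a]_J$ of a single letter, we rewrite this factor as $[\sigma(a)]_{J-1}$. For large $L$ we end with
\[
W=S\,[m]_J\,P,
\]
where $b,c$ are letters, $bmc$ is a factor of $w$ or of some $\sigma(a)$, $S$ is a suffix of $[b]_J$ and $P$ is a prefix of $[c]_J$. The word $[bmc]_J$ occurs in $\x$ around $W$, and $J\to\infty$. We may assume that $b,m,c$ are fixed, and that the lengths of the three \textit{parts} $S$, $[m]_J$ and $P$, divided by $L$, converge. A part is \textit{visible} if its limit is positive. We give the three parts the types of $b$, $m$ and $c$. The type of a visible part is exponential.

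Suppose that $S$ is visible. Let $b_s$ be the last letter of $\sigma^s(b)$, and let $k\le J$ be least such that $S$ is a suffix of $[b_{J-k}]_k$. Then $k\to\infty$, and $S$ is longer than $[b_{J-k+1}]_{k-1}$. By (N3) all the $b_s$ have the type of $b$, so $[b_{J-k}]_k$ has length $\Theta(L)$. We call this factor a \textit{piece}. A visible $P$ gives a piece in the same way, of some level $k'$. If $[m]_J$ is visible, its pieces are the factors $[e]_J$ for the letters $e$ of $m$ that have the type of $m$.

The pieces have lengths $\Theta(L)$, consecutive pieces are separated by $o(L)$ letters, and they cover all but $o(L)$ letters of $W$. We may assume that they are $[a_1]_{k_1},\dots,[a_r]_{k_r}$ with fixed letters $a_1,\dots,a_r$.

\medskip
\textit{First case: the visible parts have commensurable types.} Let $(\lambda_l,d)$ be the type of $a_l$. Choose positive integers $q_l$ such that all the $\lambda_l^{q_l}$ are equal to one number $\Lambda$. As the pieces have comparable lengths, the differences $k_l/q_l-k_1/q_1$ are bounded. Along a subsequence we thus have $k_l=s_l+q_ln$ with fixed $s_l\ge0$ and $n\to\infty$.

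The disjoint union of the systems $(A,\sigma^{q_l},\tau\sigma^{s_l})$ is normal. In it, all the pieces have level $n$ and type $(\Lambda,d)$. Along a further subsequence, Proposition~\ref{scale} applies, its strict inequalities coming from $1<E^*(\x)<\infty$. Hence
\[
E^*(\x)=\frac{\beta-\alpha}{\rho}\in\Q(\Lambda).
\]
Since $\Lambda$ is a power of a real eigenvalue of the original morphism, the theorem follows in this case.

\medskip
\textit{Second case: they do not.} We show that this is impossible. Rescale $W$ to $[0,1]$, so that $p/L\to\rho:=1/E^*(\x)\in(0,1)$. The visible parts subdivide $[0,1]$ into two or three intervals. Suppose that translation by $\rho$ sends a non-trivial subinterval of one part into another part. Then a tile of fixed depth of a piece of the first occurs in a piece of the second, so their types are commensurable by Proposition~\ref{offsets}.

As there are at most three visible parts, one of them has a type that is commensurable with that of no other. Let $[h,h']\ne[0,1]$ be its interval. If $h<1-\rho$, then the translate of $[h,\min(h',1-\rho)]$ by $\rho$ must lie in $[h,h']$, which forces $h'=1$. Symmetrically, $h'>\rho$ forces $h=0$. So either inequality implies the other, and then $[h,h']=[0,1]$. We conclude that
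\[
0<1-\rho\le h<h'\le\rho<1 .
\]
Thus all three parts are visible, and $[h,h']$ is the middle one.

The types of $m$ and $b$ differ, and $|[m]_J|=O(|S|)=O(|[b]_J|)$, so the type of $m$ is the smaller one. It follows that $L=o(|[b]_J|)$, and so $J-k\to\infty$. Similarly $J-k'\to\infty$. Put $q:=|A|!$. The sequence $(b_s)$ is eventually $q$-periodic, so $S$ is also a suffix of $[b]_{J-q}$. Likewise $P$ is a prefix of $[c]_{J-q}$. Therefore
\[
W':=S\,[m]_{J-q}\,P
\]
is a factor of $\x$.

The prefix of $W$ of length $L-p$ occurs again at position $p$. Since $1-\rho\le h$ and $h'\le\rho$, removing $o(L)$ letters from each end of this prefix leaves a word whose first occurrence lies in $S$ and whose second lies in $P$. These two disjoint occurrences are still present in $W'$, at distance
\[
p':=p-|[m]_J|+|[m]_{J-q}|.
\]
As $[m]_J$ is visible and has exponential type, $p'/L$ tends to a limit $\rho'$ with $1-\rho\le\rho'<\rho$. We obtain repetitions of $\x$ with periods tending to infinity and exponents tending to
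\[
1+\frac{1-\rho}{\rho'}>\frac1\rho=E^*(\x),
\]
a contradiction.
\end{proof}

\begin{remark}
Suppose that $\sigma$ has constant length $k\ge2$, that $\tau$ is letter-to-letter and that $E(\x)$ is finite. Then the system restricted to the letters of $\sigma^\omega(a_0)$ is already normal, with the single type $(k,0)$. The proof gives $E(\x)\in\Q$, as in Theorem~\ref{automatic}.
\end{remark}

\subsection{Proof of Corollary~\ref{dio}}

\begin{proof}
We have $1\le\mathrm{dio}(\x)\le E(\x)$, and we may assume that $\mathrm{dio}(\x)>1$. Extending a repetition does not decrease $i'/(i+p)$, so there are maximal repetitions with $i'\to\infty$ and $i'/(i+p)\to\mathrm{dio}(\x)$. In the normal presentation, let $(\lambda,d)$ be the type of $w$, and let $n$ be least such that $|[w]_n|\ge i'$. Then $i'=\Theta(N_n)$, and the letters of $w$ of type $(\lambda,d)$ cover all but $o(N_n)$ letters of the prefix $[w]_n$. Along a subsequence, Proposition~\ref{scale} applies with $e_n=o(N_n)$. It gives
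\[
\mathrm{dio}(\x)=\frac{\beta}{\alpha+\rho}\in\Q(\lambda).
\]
The same argument with $i=0$ treats $\mathrm{ice}(\x)$.
\end{proof}

\section{Discussion}

Our proof does not compute the exponents: Lemma~\ref{chains} chooses a minimal closed set and gives no bound on $D$. An effective version of this lemma would be the first step towards an algorithm for $E^*(\x)$. For $E(\x)$, one would also have to decide whether some individual repetition exceeds the limit $E^*(\x)$.

The hypothesis that $E(\x)$ is finite costs nothing in the question on critical exponents, but it is a real restriction in Corollary~\ref{dio}. A morphic word can contain arbitrarily high powers and still have a finite Diophantine exponent. Its subshift then has periodic minimal components, along which two tiles can match at unboundedly many offsets, and our argument does not cover this case. The explicit description of the wild components in \cite{Henry} may help to treat it.

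\end{document}
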